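\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{\mathsf{GL}}

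\begin{document}

\title[A G\"ottsche formula for nested Hilbert schemes]{A G\"ottsche formula for nested Hilbert and Quot schemes of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nested Hilbert scheme $S^{[n,n+k]}$ of a smooth surface is the Hecke correspondence of length $k$ between two Hilbert schemes of points. It is singular in general, and the generating series in $n$ of its motivic classes was known only for $k\leq 2$.

We give a formula for this series for every $k$, and more generally for nested Quot schemes of any rank with any number of steps. The series is the unnested one multiplied by a rational function, which is an explicit finite sum over stacks of filtered sheaves of length $k$. Over a finite field the two-step series combine into a product formula, whose exponents count indecomposable flags with a nilpotent operator. For the punctual Hilbert scheme, a special value of the numerator is the number of conjugacy classes of the unitriangular group, so that polynomial point counts for these schemes would imply Higman's conjecture.

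We also show that the purity theorem for Quot schemes of surfaces does not extend to the nested case: $(\PP^2)^{[15,27]}$ has odd rational cohomology, and its mixed Hodge structure is not pure.
\end{abstract}

\maketitle

\section{Introduction}

The basic enumerative fact about the Hilbert schemes $S^{[n]}$ of a smooth surface is G\"ottsche's formula \cite{Gottsche90}, which assembles their Betti numbers into an infinite product. The formula holds already in the Grothendieck ring of varieties \cite{Gottsche01}, and so it also determines Hodge numbers and Euler characteristics. There is a similar product for the Quot schemes of a locally free sheaf, due to Yoshioka \cite{Yoshioka94} over finite fields and to Mozgovoy \cite{Mozgovoy19} in the Grothendieck ring. These schemes are singular, but Jindal, Kaushik, Monavari, Ricolfi and Schlegel Mejia \cite{JKMRS26} have recently shown that their cohomology is pure when $S$ is projective, so that the product again computes Betti numbers.

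Hilbert schemes of different lengths are related by the \emph{nested Hilbert schemes} $S^{[n,n+k]}$ of pairs of subschemes, one contained in the other. These contain the correspondences used in Nakajima's construction of the Heisenberg algebra \cite{Nakajima97}, and it is a natural problem to extend G\"ottsche's formula to them. Cheah \cite{Cheah98} did this for $k=1$, where they are smooth, and Boccalini \cite{Boccalini16} treated $k=2$ by constructing affine pavings of the punctual schemes. Fasola, Graffeo, Lewa\'nski and Ricolfi \cite{FGLR25} computed the classes for $n=2$ and $n=3$. They also solved the problem for Euler characteristics, by proving that for each fixed $k$ the series in $n$ is the unnested series times a rational function. Their proof counts torus fixed points, and to our knowledge no formula for the classes, or for the Hodge--Deligne polynomials, was known for any $k\geq 3$. The goal of this paper is to give such a formula for all $k$.

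Let $\E$ be a locally free sheaf of rank $r\geq 1$ on a smooth quasiprojective surface $S$, and let $Z\subset S$ be a closed subset. All sheaves of finite length will be supported on $Z$. The main cases are $Z=S$ and the \emph{punctual} case $S=\mathbb{A}^2$, $Z=\{0\}$. The ground field is either $\C$ or $\F_q$. In the first case $[X]$ denotes the class of $X$ in the Grothendieck ring of stacks, in the second it denotes the number of points, and in both cases $\LL=[\mathbb{A}^1]$.

\begin{definition}\label{def:type}
A \emph{type} of size $k\geq 0$ is a set of integers $D=\{0=d_0<d_1<\cdots<d_l=k\}$. We write $D\models k$. The \emph{weight} of $D$ is the rational function
\begin{equation}\label{eqn:weight}
\omega_D(w,u):=\sum_{d\in D}\Big(\frac{w}{u}\Big)^{d}\prod_{e\in D\setminus\{d\}}\frac{1}{u^{e-d}-1}.
\end{equation}
\end{definition}

For a type $K=\{k_0<\cdots<k_t\}\models k$, let $\Quot^{n,K}$ be the scheme of chains $\E\supset J_0\supset\cdots\supset J_t$ in which $J_i$ has colength $n+k_i$. Let $\mathsf{Q}(x)=\sum_n[\Quot^n]x^n$ be the known series of the unnested Quot schemes. Finally, let $\mathcal{C}_{D,K}$ be the stack of sheaves of length $k$ equipped with two chains of subsheaves, the first with lengths $D$ and the second with colengths $K$. This stack depends neither on $n$ nor on $\E$. Write $(u)_k=(1-u)(1-u^2)\cdots(1-u^k)$.

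\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-main}
Set $u=\LL^r x$. For every type $K\models k$,
\begin{equation*}
\sum_{n\geq 0}[\Quot^{n,K}]\,x^n=\mathsf{Q}(x)\sum_{D\models k}[\mathcal{C}_{D,K}]\,\omega_D(\LL^r,u)=\mathsf{Q}(x)\,\frac{P_K(u)}{(u)_k},
\end{equation*}
where $P_K$ is a polynomial of degree at most $\binom{k}{2}$.
\end{theorem}

In particular, the classes with $n\leq\binom k2$ determine all of the others. In the two-step case $K=\{0,k\}$ we abbreviate the notation to $\Quot^{n,k}$, $\mathcal{C}_D$ and $P_k$, so that $\Quot^{n,k}=S^{[n,n+k]}$ when $\E=\mathcal{O}_S$ and $Z=S$.

\begin{remark}
In the punctual case $\mathcal{C}_D$ is the stack of commuting nilpotent pairs in a parabolic subalgebra of $\mathfrak{gl}_k$. Bulois and Evain \cite{BuloisEvain16} relate nested Hilbert schemes to such commuting varieties inside $\mathfrak{gl}_{n+k}$. The point of Theorem \ref{thm:intro-main} is that matrices of size $k$ suffice for all $n$.
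\end{remark}

Over a finite field the two-step series can be summed over $k$. Let $A_D(q)$ be the number of isomorphism classes of absolutely indecomposable triples over $\F_q$ consisting of a vector space, a flag with dimensions $D$, and a nilpotent operator preserving the flag.

\begin{theorem}[Theorem \ref{thm:product}]
Over $\F_q$, the series $\sum_{n,k}[\Quot^{n,k}]x^ny^k$ is equal to
\begin{equation*}
\mathsf{Q}(x)\exp\Bigg(\sum_{a\geq1}\frac{|Z(\F_{q^a})|}{a(q^a-1)}\sum_{k\geq 1}\sum_{D\models k}A_D(q^a)\,\omega_D(q^{ra},q^{ra}x^a)\,y^{ak}\Bigg).
\end{equation*}
\end{theorem}

We evaluate the formula completely for $k\leq4$ (Example \ref{ex:small}), and we show that the two-step punctual classes are polynomials in $\LL$ for $k\leq 5$ (Proposition \ref{prop:polynomial}). We do not have a closed expression for $A_D(q)$ in general, and we do not decide whether these classes are polynomials for all $k$. The next result shows that this difficulty belongs to the nested Hilbert schemes themselves. Let $U_k(\F_q)$ be the group of upper unitriangular matrices. Higman's conjecture \cite{Higman60} asserts that its number of conjugacy classes is a polynomial in $q$. Pak and Soffer \cite{PakSoffer15} verified this for $k\leq16$ and gave evidence that it fails for large $k$.

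\begin{corollary}[Corollary \ref{cor:higman}]
In the punctual case with $r=1$ over $\F_q$, the value $P_k(1)$ is the number of conjugacy classes of $U_k(\F_q)$. If the punctual nested Hilbert schemes $\Quot^{n,k}$ have polynomial point counts for all $n\leq\binom k2$, then Higman's conjecture holds for $U_k$.
\end{corollary}

It remains to ask whether the formula computes Betti numbers in the way that it does for $k=0$, namely through purity. This fails in general.

\begin{theorem}[Theorem \ref{thm:impure}]
Let $S$ be a smooth projective toric surface over $\C$. Suppose that $(n,k)=(15,12)$, or that $n\geq15$ and $k\geq16$. Then $S^{[n,n+k]}$ has nonzero odd rational cohomology, its mixed Hodge structure is not pure, and it has no affine paving. The same holds for the punctual nested Hilbert scheme.
\end{theorem}

The proof of Theorem \ref{thm:intro-main} compares the two projections of the Hecke correspondence. Given a sheaf $M$ of length $k$, the modifications of $J\subset\E$ by $M$ form an open subset of the vector space $\Hom(J,M)$ in one direction, and of $\Hom(M,\E/J)$ in the other. The dimensions of these two ambient spaces jump, but they are the kernel and the dual of the cokernel of a single linear map, and so their difference is constant. For $k=1$ this is the relation between generators and socle used by Ellingsrud and Lehn \cite{EllingsrudLehn99}. For general $k$ we remove the complements of the two open subsets in the Hall algebra, a technique due to Reineke \cite{Reineke03} and used for Quot schemes of threefolds by Bridgeland \cite{Bridgeland11}. On a surface the integration map on the Hall algebra is not multiplicative, so we solve the resulting recursion in the noncommutative algebra and only integrate at the end.

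{\bf Organisation of the paper.} Section \ref{sec:background} recalls the facts that we need about the Hall algebra and about flags with a nilpotent operator. Section \ref{sec:index} proves the index formula and converts it into a recursion, which is solved in Section \ref{sec:series} to obtain Theorem \ref{thm:intro-main} and the relationship with Higman's conjecture. Section \ref{sec:product} contains the product formula and the calculations for small $k$. Section \ref{sec:purity} proves the failure of purity, and can be read independently of the others.

\section{Background}\label{sec:background}

In this section we fix the notation and state the standard results used in the rest of the paper. The ground field $\Bbbk$ is $\C$ or $\F_q$. The \emph{length} of a sheaf $M$ with finite support means $\dim_\Bbbk H^0(M)$. We write $\mathcal{M}=\bigsqcup_k\mathcal{M}_k$ for the stack of such sheaves supported on $Z$, graded by length.

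\subsection{Classes of stacks and the Hall algebra}\label{subsec:hall}

First let $\Bbbk=\C$. The constructions below are due to Joyce \cite{Joyce07}, and we follow \cite[Sec.~3 and 4]{Bridgeland12}. The Grothendieck ring $\mathcal{K}$ of finite type stacks with affine stabilisers is obtained from the Grothendieck ring of varieties by inverting $\LL$ and $\LL^i-1$ for all $i\geq1$. The \emph{Hall algebra} $\mathcal{H}$ is the $\mathcal{K}$-module spanned by the classes $[X\rightarrow\mathcal{M}]$ of such stacks over $\mathcal{M}$. These classes are additive for disjoint unions and have the following two properties.
\begin{enumerate}
\item A representable morphism over $\mathcal{M}$ which is an equivalence on groupoids of $\C$-points identifies the classes of its source and target.
\item A vector bundle of rank $m$ over $X$ has class $\LL^m[X\rightarrow\mathcal{M}]$.
\end{enumerate}
The product $[X\rightarrow\mathcal{M}]*[Y\rightarrow\mathcal{M}]$ is the class of the stack of exact sequences $0\rightarrow M'\rightarrow M\rightarrow M''\rightarrow0$ together with lifts of $M'$ to $X$ and of $M''$ to $Y$, mapped to $\mathcal{M}$ by $M$. This product is $\mathcal{K}$-bilinear and associative, with unit $[\mathcal{M}_0\rightarrow\mathcal{M}]$.

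When $\Bbbk=\F_q$ we set $\mathcal{K}=\Q$, and $[X]$ is the number of isomorphism classes of $\F_q$-points, each weighted by the inverse of the order of its automorphism group. Then $\mathcal{H}$ is the classical Hall algebra of finitely supported functions on isomorphism classes of sheaves, with
\begin{equation*}
(f*g)(M)=\sum_{M'\subset M}f(M')\,g(M/M'),
\end{equation*}
and $[X\rightarrow\mathcal{M}]$ is the function that counts the points in each fibre. The arguments of Sections \ref{sec:index} and \ref{sec:series} apply to both settings.

Define $h_k=[\mathcal{M}_k\rightarrow\mathcal{M}]$. For a type $D=\{d_0<\cdots<d_l\}$, the definition of the product gives
\begin{equation}\label{eqn:hD}
h_D:=h_{d_1-d_0}*h_{d_2-d_1}*\cdots*h_{d_l-d_{l-1}}=[\mathcal{C}_D\rightarrow\mathcal{M}].
\end{equation}

\subsection{Flags with a nilpotent operator}\label{subsec:triples}

A \emph{triple} with $N$ steps is a vector space $V$ with a filtration $0=V_0\subset\cdots\subset V_N=V$ (repetitions are allowed) and a nilpotent operator $X$ preserving each $V_i$. Its \emph{dimension vector} is $(\dim V_i/V_{i-1})_{i=1}^N$. Triples of bounded dimension are modules over a finite dimensional algebra, and direct summands of triples are triples, so the Krull--Schmidt theorem applies.

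Let $\xi=\bigoplus_i\xi_i^{\oplus m_i}$, where the $\xi_i$ are pairwise nonisomorphic indecomposable triples. The quotient of $\End\xi$ by its radical is a product of matrix algebras of sizes $m_i$ over the residue fields of the local rings $\End\xi_i$. An endomorphism is nilpotent or invertible exactly when its image in this quotient is. Let $v_i$ be the order of the residue field of $\End\xi_i$ if the ground field is finite, and let $v_i=\LL$ over $\C$. The nilpotent $m\times m$ matrices have class $\LL^{m^2-m}$ (cf.~\cite{FineHerstein58}, \cite{BryanMorrison15}), and therefore
\begin{equation}\label{eqn:nil}
\frac{[\Nil(\End\xi)]}{[\Aut\xi]}=\prod_i\frac{v_i^{-m_i}}{(v_i^{-1})_{m_i}}.
\end{equation}
These factors are summed by Euler's identity
\begin{equation}\label{eqn:euler}
\sum_{m\geq0}\frac{v^{-m}}{(v^{-1})_m}z^m=\exp\Bigg(\sum_{b\geq1}\frac{z^b}{b(v^b-1)}\Bigg).
\end{equation}

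We also use Galois descent for modules over a finite field $\F$ (cf.~\cite{Kac83}). If $\xi$ is indecomposable over $\F$, then $\xi\otimes\overline{\F}$ is the direct sum of the members of one Frobenius orbit of indecomposables, each occurring once. This is a bijection between indecomposables over $\F$ and Frobenius orbits, and the size of the orbit is the degree over $\F$ of the residue field of $\End\xi$.

\section{An index formula for the Hecke correspondence}\label{sec:index}

The scheme $\Quot^{n,k}$ maps to $\mathcal{M}_k$ by $(J_0\supset J_1)\mapsto J_0/J_1$. Define
\begin{equation*}
s_k:=\sum_{n\geq0}[\Quot^{n,k}\rightarrow\mathcal{M}]\,x^n\in\mathcal{H}[[x]],
\end{equation*}
so that $s_0=\mathsf{Q}(x)h_0$. The goal of this section is to prove a recursion for these series (Proposition \ref{prop:recursion}). The only input from the geometry of the surface is the following lemma.

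\begin{lemma}\label{lem:index}
Let $J\subset\E$ have finite colength and let $M$ have length $k$. Then
\begin{equation*}
\dim_\Bbbk\Hom(J,M)=rk+\dim_\Bbbk\Hom(M,\E/J).
\end{equation*}
\end{lemma}

\begin{proof}
Both sides are additive over the support of $M$, so we can work over the local ring $R$ at a closed point, which is regular of dimension two. Set $N=\E/J$. Since $N$ has projective dimension at most two, there is a free resolution $0\rightarrow R^a\rightarrow R^{a+r}\rightarrow J\rightarrow0$. The complex $M^{a+r}\rightarrow M^a$ has kernel $\Hom(J,M)$ and cokernel $\Ext^1(J,M)\cong\Ext^2(N,M)$, and its index is $rk$.

It remains to compute the cokernel. The functor $\Ext^2(N,-)$ is right exact, and so $\Ext^2(N,M)\cong\Ext^2(N,R)\otimes_RM$. Local duality identifies $\Ext^2(N,R)$ with $N^*=\Hom_\Bbbk(N,\Bbbk)$, and the dual of $N^*\otimes_RM$ is $\Hom_R(M,N)$.
\end{proof}

Let $\mathcal{A}_{n,k}$ be the stack of $(J,M,\varphi)$ with $J\in\Quot^n$, $M\in\mathcal{M}_k$ and $\varphi\in\Hom(J,M)$. Let $\mathcal{B}_{n,k}$ be the stack of $(J,M,\psi)$ with $\psi\in\Hom(M,\E/J)$. Both of these map to $\mathcal{M}$ by $M$.

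\begin{lemma}\label{lem:stratify}
In $\mathcal{H}[[x]]$ we have
\begin{equation*}
\sum_n[\mathcal{A}_{n,k}\rightarrow\mathcal{M}]x^n=\sum_{j=0}^ks_j*h_{k-j},\qquad
\sum_n[\mathcal{B}_{n,k}\rightarrow\mathcal{M}]x^n=\sum_{j=0}^kx^j\,h_{k-j}*s_j.
\end{equation*}
\end{lemma}

\begin{proof}
The coefficient of $x^n$ in $s_j*h_{k-j}$ is represented by the stack of pairs $(J_0\supset J_1)\in\Quot^{n,j}$ together with an embedding of $J_0/J_1$ in a sheaf $M$ of length $k$. Send this to $J=J_0$ and the composition $\varphi:J_0\rightarrow J_0/J_1\hookrightarrow M$. Every $\varphi$ arises in this way from unique data, namely $J_1=\ker\varphi$, with $j$ the length of $\im\varphi$. Therefore the morphism from the disjoint union over $j$ to $\mathcal{A}_{n,k}$ is an equivalence on $\Bbbk$-points. It is representable, since both stacks are representable over $\mathcal{M}$, and this proves the first identity.

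The coefficient of $x^n$ in $x^jh_{k-j}*s_j$ is represented by the stack of pairs $(J_0\supset J_1)\in\Quot^{n-j,j}$ together with a surjection $M\rightarrow J_0/J_1$. Send this to $J=J_1$, which has colength $n$, and the composition $\psi:M\rightarrow J_0/J_1\hookrightarrow\E/J_1$. Again every $\psi$ arises from unique data, with $J_0$ the preimage of $\im\psi$ in $\E$. This proves the second identity.
\end{proof}

\begin{proposition}\label{prop:recursion}
Set $w=\LL^r$ and $u=wx$. Then for all $k\geq 0$
\begin{equation}\label{eqn:recursion}
\sum_{j=0}^ks_j*h_{k-j}=\sum_{j=0}^kw^{k-j}u^j\,h_{k-j}*s_j .
\end{equation}
These equations determine every $s_k$ from $s_0$.
\end{proposition}

\begin{proof}
The universal sheaves $M$ and $\E/J$ are flat with proper support over $\Quot^n\times\mathcal{M}_k$. Therefore each of $\mathcal{A}_{n,k}$ and $\mathcal{B}_{n,k}$ is the relative spectrum of the symmetric algebra of a coherent sheaf on this base. Choose a finite stratification of the base on whose strata both sheaves are locally free. Over each stratum $\mathcal{A}_{n,k}$ and $\mathcal{B}_{n,k}$ are vector bundles, and their ranks differ by $rk$ by Lemma \ref{lem:index}. Hence $[\mathcal{A}_{n,k}\rightarrow\mathcal{M}]=w^k[\mathcal{B}_{n,k}\rightarrow\mathcal{M}]$, and \eqref{eqn:recursion} follows from Lemma \ref{lem:stratify}. For $k\geq1$ the equation expresses $(1-u^k)s_k$ in terms of $s_0,\ldots,s_{k-1}$, and $1-u^k$ is invertible in $\mathcal{K}[[x]]$.
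\end{proof}

\section{The generating series of the nested Quot schemes}\label{sec:series}

In this section we solve \eqref{eqn:recursion} without using any relations between the $h_k$. As a piece of algebra, the solution is a form of the two-parameter transformation of noncommutative symmetric functions studied by Krob, Leclerc and Thibon \cite{KLT97}. We give a direct proof.

\subsection{Properties of the weights}

In this subsection $w$ and $u$ are independent variables. For $D=\{d_0<\cdots<d_l\}\models k$ with $k\geq1$, define the types obtained by removing the first and the last step
\begin{equation*}
D':=\{d_1-d_1,\,d_2-d_1,\ldots,d_l-d_1\}\models k-d_1,\qquad D'':=D\setminus\{k\}\models d_{l-1}.
\end{equation*}
Note that $h_D=h_{d_1}*h_{D'}=h_{D''}*h_{k-d_{l-1}}$.

\begin{lemma}\label{lem:weight-recursion}
We have $\omega_{\{0\}}=1$, and for $D\models k\geq1$
\begin{equation}\label{eqn:weight-recursion}
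\omega_D+\omega_{D''}=u^k\omega_D+w^{d_1}u^{k-d_1}\omega_{D'} .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{eqn:weight} to define $\omega_D$ for any nonempty finite set of integers. Translating the set by $c$ multiplies the weight by $(w/u)^c$, and so the last term of \eqref{eqn:weight-recursion} is $u^k\omega_{D\setminus\{0\}}$. Let $t_d$ be the summand of $\omega_D$ indexed by $d$. For each $e\in D$ we have $\omega_{D\setminus\{e\}}=\sum_{d\in D}(u^{e-d}-1)t_d$, since the term with $d=e$ vanishes. Applying this with $e=k$ and $e=0$ shows that both sides of \eqref{eqn:weight-recursion} are equal to $\sum_{d\in D}u^{k-d}t_d$.
\end{proof}

\begin{lemma}\label{lem:numerator}
For $D\models k$, the function $p_D:=(u)_k\,\omega_D$ lies in $\Z[w,u]$ and has degree at most $\binom k2$ in $u$. Moreover, $p_D(w,1)=(w-1)^k$ if $D=\{0,1,\ldots,k\}$, and $p_D(w,1)=0$ otherwise.
\end{lemma}

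\begin{proof}
We use induction on $k$, starting from $p_{\{0\}}=1$. Multiplying \eqref{eqn:weight-recursion} by $(u)_{k-1}$ gives
\begin{equation*}
p_D=w^{d_1}u^{k-d_1}\frac{(u)_{k-1}}{(u)_{k-d_1}}\,p_{D'}-\frac{(u)_{k-1}}{(u)_{d_{l-1}}}\,p_{D''}.
\end{equation*}
For $j\leq k-1$ the quotient $(u)_{k-1}/(u)_j$ is a polynomial of degree $\binom k2-\binom j2-j$, which proves the first statement. This quotient vanishes at $u=1$ unless $j=k-1$. By induction, the first term therefore vanishes at $u=1$ unless $d_1=1$ and $D'=\{0,\ldots,k-1\}$, and the second vanishes unless $D''=\{0,\ldots,k-1\}$. Each of these conditions says that $D=\{0,\ldots,k\}$, in which case the value is $w(w-1)^{k-1}-(w-1)^{k-1}$.
\end{proof}

In particular $\omega_D(\LL^r,\LL^rx)$ is a well-defined element of $\mathcal{K}[[x]]$.

\subsection{Solving the recursion}

\begin{theorem}\label{thm:main}
Set $u=\LL^rx$. For every type $K\models k$,
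\begin{equation}\label{eqn:main}
\sum_{n\geq 0}[\Quot^{n,K}]\,x^n=\mathsf{Q}(x)\sum_{D\models k}[\mathcal{C}_{D,K}]\,\omega_D(\LL^r,u)=\mathsf{Q}(x)\,\frac{P_K(u)}{(u)_k},
\end{equation}
where $P_K\in\mathcal{K}[u]$ has degree at most $\binom k2$ and satisfies
\begin{equation}\label{eqn:value}
P_K(1)=(\LL^r-1)^k\,[\mathcal{C}_{\{0,1,\ldots,k\},K}].
\end{equation}
\end{theorem}

\begin{proof}
Let $w=\LL^r$ and $\sigma_k=\sum_{D\models k}\omega_D(w,u)h_D$. Suppose that $k\geq1$. A type $D\models k$ is determined by $D''$, which is an arbitrary type of size less than $k$, and the same is true for $D'$. Therefore
\begin{align*}
\sum_{j=0}^k\sigma_j*h_{k-j}&=\sum_{D\models k}(\omega_D+\omega_{D''})\,h_D,\\
\sum_{j=0}^kw^{k-j}u^j\,h_{k-j}*\sigma_j&=\sum_{D\models k}(u^k\omega_D+w^{d_1}u^{k-d_1}\omega_{D'})\,h_D .
\end{align*}
These are equal by Lemma \ref{lem:weight-recursion}. The series $\mathsf{Q}(x)\sigma_k$ thus satisfy \eqref{eqn:recursion} and agree with $s_k$ for $k=0$, so Proposition \ref{prop:recursion} gives
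\begin{equation}\label{eqn:hall-solution}
s_k=\mathsf{Q}(x)\sum_{D\models k}\omega_D(w,u)\,h_D .
\end{equation}

Let $\mathcal{F}_K\rightarrow\mathcal{M}_k$ be the stack of sheaves with a chain of subsheaves of colengths $K$. Then $[X\rightarrow\mathcal{M}]\mapsto[X\times_{\mathcal{M}}\mathcal{F}_K]$ defines a $\mathcal{K}$-linear map $\mathcal{H}\rightarrow\mathcal{K}$. It takes $h_D$ to $[\mathcal{C}_{D,K}]$ by \eqref{eqn:hD}. A chain $J_0\supset\cdots\supset J_t$ is the same as a pair $J_0\supset J_t$ with a chain of subsheaves of $J_0/J_t$, and so this map takes $s_k$ to the left-hand side of \eqref{eqn:main}. Applying it to \eqref{eqn:hall-solution} proves the first equality. The remaining statements follow from Lemma \ref{lem:numerator}, with $P_K(u)=\sum_D[\mathcal{C}_{D,K}]\,p_D(w,u)$.
\end{proof}

\begin{example}
For $k=1$ we have $\omega_{\{0,1\}}=(w-1)/(1-u)$ and $[\mathcal{C}_{\{0,1\}}]=[Z]/(\LL-1)$, so the series is $\mathsf{Q}(x)\,[Z][\PP^{r-1}]/(1-\LL^rx)$. For $r=1$ this is Cheah's formula \cite{Cheah98}.
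\end{example}

\subsection{Relationship with conjugacy classes of the unitriangular group}

\begin{corollary}\label{cor:higman}
In the punctual case with $r=1$ over $\F_q$, the value $P_k(1)$ is the number of conjugacy classes of $U_k(\F_q)$. If for each $n\leq\binom k2$ there is a polynomial whose value at every prime power $q$ is $|\Quot^{n,k}(\F_q)|$, then this number of conjugacy classes is a polynomial in $q$.
\end{corollary}

\begin{proof}
A sheaf of length $k$ supported at the origin is a vector space with two commuting nilpotent operators. Therefore $\mathcal{C}_{\{0,\ldots,k\}}$ is the quotient of the variety of commuting pairs of strictly upper triangular matrices by the Borel subgroup, which is connected and has $(q-1)^k|U_k(\F_q)|$ points. Adding the identity matrix turns these pairs into the commuting pairs in $U_k(\F_q)$. In a finite group the number of commuting pairs is the order of the group times the number of conjugacy classes, and so the first statement follows from \eqref{eqn:value}.

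In this case $\mathsf{Q}(x)=\prod_{j\geq1}(1-q^{j-1}x^j)^{-1}$ by \cite{Lustig55}. Since $\deg P_k\leq\binom k2$, equation \eqref{eqn:main} expresses the coefficients of $P_k$ as $\Z[q^{\pm1}]$-linear combinations of the numbers $|\Quot^{n,k}(\F_q)|$ with $n\leq\binom k2$. The hypothesis then makes $P_k(1)$ a Laurent polynomial in $q$ with rational coefficients, which takes integer values at all prime powers. The values of its part of negative degree have bounded denominators and tend to zero, so this part vanishes.
\end{proof}

\section{A product formula}\label{sec:product}

The aim of this section is to sum the two-step series over $k$. The classes $[\mathcal{C}_D]$ can be computed by the method of Feit and Fine \cite{FeitFine60}, in which one of the two commuting operators is regarded as an endomorphism of the other. Since the weights $\omega_D$ are specialisations of quasisymmetric functions, the result can then be substituted into Theorem \ref{thm:main}.

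\subsection{The weights as quasisymmetric functions}

For a type $D=\{d_0<\cdots<d_l\}$, the monomial quasisymmetric polynomial of Gessel \cite{Gessel84} is
\begin{equation*}
M_D(z_1,\ldots,z_N)=\sum_{i_1<\cdots<i_l}z_{i_1}^{d_1-d_0}\cdots z_{i_l}^{d_l-d_{l-1}} .
\end{equation*}
If $aD$ denotes the type obtained by multiplying each element by $a\geq1$, then the definitions give
\begin{equation}\label{eqn:adams}
M_{aD}(z_1,\ldots,z_N)=M_D(z_1^a,\ldots,z_N^a),\qquad\omega_{aD}(w,u)=\omega_D(w^a,u^a).
\end{equation}

\begin{lemma}\label{lem:specialise}
For all $N\geq1$ we have $\omega_D(u^{-N},u)=M_D(u^{-N},u^{1-N},\ldots,u^{-1})$.
\end{lemma}

\begin{proof}
Denote the right-hand side by $m_D$, and let $D\models k\geq1$. Expanding $M_D(u^{-N},\ldots,u^{-1},1)$ with respect to the last variable gives $m_D+m_{D''}$. Expanding it with respect to the first variable gives $u^km_D+u^{-Nd_1}u^{k-d_1}m_{D'}$. Therefore the $m_D$ satisfy \eqref{eqn:weight-recursion} with $w=u^{-N}$. This recursion determines them from $m_{\{0\}}=1$.
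\end{proof}

\begin{lemma}\label{lem:transfer}
Let $c_D$ and $\gamma_D$ be elements of a field of characteristic zero, and suppose that for every number of variables $N$
\begin{equation*}
\sum_{k\geq0}\sum_{D\models k}c_DM_D=\exp\Bigg(\sum_{k\geq1}\sum_{D\models k}\gamma_DM_D\Bigg).
\end{equation*}
Then the same identity holds with each $M_D$ replaced by $\omega_D(w,u)y^k$. If the hypothesis holds in degrees less than $m$, then the conclusion holds modulo $y^m$.
\end{lemma}

\begin{proof}
Substituting $z_i=yu^{i-1-N}$ and using Lemma \ref{lem:specialise} proves the conclusion for $w=u^{-N}$. By Lemma \ref{lem:numerator}, the coefficient of $y^k$ on each side is a polynomial in $w$ whose coefficients are rational functions of $u$. Two such polynomials that agree at infinitely many values of $w$ are equal.
\end{proof}

\subsection{The formula over a finite field}

\begin{theorem}\label{thm:product}
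Over $\F_q$, the series $\sum_{n,k}[\Quot^{n,k}]x^ny^k$ is equal to
\begin{equation*}
\mathsf{Q}(x)\exp\Bigg(\sum_{a\geq1}\frac{|Z(\F_{q^a})|}{a(q^a-1)}\sum_{k\geq 1}\sum_{D\models k}A_D(q^a)\,\omega_D(q^{ra},q^{ra}x^a)\,y^{ak}\Bigg).
\end{equation*}
\end{theorem}

\begin{proof}
Fix $N$ and consider $G=\sum_D[\mathcal{C}_D]M_D(z_1,\ldots,z_N)$, where the sum is over all types. This is the sum of $z^{\bf c}/|\Aut|$ over the isomorphism classes of sheaves with an $N$-step filtration, where ${\bf c}\in\Z_{\geq0}^N$ records the lengths of the subquotients. It is a product of local factors over the closed points of $Z$.

The completed local ring of $S$ at a closed point with residue field $\F$ is a power series ring in two variables over $\F$. A filtered sheaf at this point is therefore a triple $\xi$ over $\F$ together with a nilpotent endomorphism of $\xi$, and the total weight of the filtered sheaves with given $\xi$ is \eqref{eqn:nil}. By the Krull--Schmidt theorem and \eqref{eqn:euler}, $\log G$ is then a sum over pairs consisting of a closed point and an indecomposable triple over its residue field.

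Let $\mathcal{I}$ be the set of isomorphism classes of indecomposable $N$-step triples over $\overline{\F}_q$. By Galois descent (Section \ref{subsec:triples}), the above pairs correspond to the Frobenius orbits on $Z(\overline{\F}_q)\times\mathcal{I}$. Suppose that an orbit has size $f$ and that its triples have dimension vector ${\bf c}$. Then the corresponding triple has dimension vector $f{\bf c}$ over $\F_q$, and the residue field of its endomorphism ring has order $q^f$. Its contribution to $\log G$ is
\begin{equation*}
\sum_{b\geq1}\frac{z^{bf{\bf c}}}{b(q^{bf}-1)}=\sum_{a\geq 1,\ f\mid a}\frac{f\,z^{a{\bf c}}}{a(q^a-1)} .
\end{equation*}
The union of the orbits whose size divides $a$ is the fixed set of the $a$th power of Frobenius. This consists of the points of $Z(\F_{q^a})$ paired with the absolutely indecomposable triples over $\F_{q^a}$. Repeated steps in a filtration can be deleted without affecting indecomposability, and so
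\begin{equation*}
\log G=\sum_{a\geq1}\frac{|Z(\F_{q^a})|}{a(q^a-1)}\sum_{k\geq1}\sum_{D\models k}A_D(q^a)\,M_{aD}(z_1,\ldots,z_N).
\end{equation*}
Now apply Lemma \ref{lem:transfer} and \eqref{eqn:adams}, set $w=q^r$ and $u=q^rx$, and use Theorem \ref{thm:main}.
\end{proof}

\subsection{Modifications of small length}

Over $\C$, the Borel subgroup of $\GL_k$ has finitely many orbits on the strictly upper triangular matrices when $k\leq5$ \cite{Kashin90}. The filtration in a triple can always be refined to a complete flag preserved by the operator, so there are finitely many isomorphism classes of complex triples of each type $D\models k\leq5$. Let $A_D$ be the number of indecomposable ones, and set $B_k(w,u)=\sum_{D\models k}A_D\,\omega_D(w,u)$.

\begin{proposition}\label{prop:polynomial}
In the punctual case over $\C$, the class $[\Quot^{n,k}]\in\mathcal{K}$ lies in $\Z[\LL]$ for all $n$ and $r$ and all $k\leq5$. Moreover, modulo $y^6$,
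\begin{equation}\label{eqn:small-product}
\sum_{k\geq0}\frac{P_k(u)}{(u)_k}y^k=\exp\Bigg(\sum_{a\geq1}\sum_{k=1}^5\frac{B_k(\LL^{ra},u^a)}{a(\LL^a-1)}\,y^{ak}\Bigg).
\end{equation}
\end{proposition}

\begin{proof}
Stratify $\mathcal{C}_D$ by the isomorphism class of the underlying triple $\xi$. The strata are the quotients of $\Nil(\End\xi)$ by $\Aut\xi$. This group is an extension of a product of general linear groups by a unipotent group, hence it is special, and the class of the stratum is \eqref{eqn:nil}. Therefore $[\mathcal{C}_D]$ lies in the subring $\mathcal{K}'\subset\mathcal{K}$ generated by $\LL^{\pm1}$ and the $(\LL^i-1)^{-1}$. The coefficients of $\mathsf{Q}(x)$ are polynomials in $\LL$ in the punctual case \cite{Mozgovoy19}, so $[\Quot^{n,k}]\in\mathcal{K}'$ by Theorem \ref{thm:main}. The Hodge--Deligne polynomial embeds $\mathcal{K}'$ in $\Q(\LL)$, and on a variety it is a polynomial with integer coefficients. This proves the first statement.

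By \eqref{eqn:nil} and \eqref{eqn:euler}, in degrees at most five we have the identity
\begin{equation*}
\sum_D[\mathcal{C}_D]M_D=\exp\Bigg(\sum_{a\geq1}\sum_{k=1}^5\sum_{D\models k}\frac{A_D\,M_{aD}}{a(\LL^a-1)}\Bigg)
\end{equation*}
over $\Q(\LL)$. Then \eqref{eqn:small-product} follows from Lemma \ref{lem:transfer} and \eqref{eqn:adams}.
\end{proof}

\begin{lemma}\label{lem:classification}
Let $D\models k$ with $1\leq k\leq4$. Over any field there are two isomorphism classes of indecomposable triples of type $D$ if $k=4$ and $2\in D$, and there is one otherwise. All of them are absolutely indecomposable.
\end{lemma}

\begin{proof}
A single Jordan block has exactly one invariant flag of each type, which gives one absolutely indecomposable triple. Given any triple, refine its filtration to an invariant complete flag. We try to choose an adapted basis $v_1,\ldots,v_k$ inductively so that it is a union of Jordan chains. Suppose that $v_1,\ldots,v_j$ have been chosen. After adding a combination of these to $v_{j+1}$, the vector $Xv_{j+1}$ is a combination of the generators of the chains. If at most one generator occurs then we can continue after rescaling. If $X$ vanishes on $v_1,\ldots,v_j$ then we can continue after a triangular change of these vectors.

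The remaining case is that $j=3$, there are two chains with generators $v_i$ and $v_3$, and both occur in $Xv_4$. Replace $v_3$ by $Xv_4$. If $Xv_i=0$, then after rescaling the basis is a union of Jordan chains. Otherwise $i=2$, and after rescaling
\begin{equation}\label{eqn:exceptional}
Xv_4=v_3,\qquad Xv_3=Xv_2=v_1,\qquad Xv_1=0 .
\end{equation}

A triple with an adapted basis of Jordan chains is the direct sum of these chains, so it remains to consider \eqref{eqn:exceptional}. If $2\notin D$ then $v_2-v_3$ spans a direct summand. Suppose that $2\in D$. The Jordan type is $(3,1)$, and the member $\langle v_1,v_2\rangle$ of the flag is a single Jordan block. In a nontrivial decomposition of the triple it would therefore lie in the summand of dimension three, and hence be equal to $\im X=\langle v_1,v_3\rangle$. This is false, so the triple is indecomposable over every field.
\end{proof}

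\begin{example}\label{ex:small}
The sum $\sum_{D\models k}M_D$ is the complete symmetric polynomial of degree $k$, and $\sum_{2\in D\models4}M_D$ is the sum of $z_{i_1}z_{i_2}z_{i_3}z_{i_4}$ over $i_1\leq i_2<i_3\leq i_4$. At $z_i=u^{i-1-N}$ these are equal to $u^{-Nk}\binom{N+k-1}{k}_u$ and $u^{2-4N}\binom{N+2}{4}_u$ respectively. Lemma \ref{lem:specialise} then gives
\begin{equation*}
\sum_{D\models k}\omega_D=\frac{1}{(u)_k}\prod_{i=0}^{k-1}(w-u^i),\qquad
\sum_{2\in D\models4}\omega_D=\frac{u^2}{(u)_4}\prod_{i=-1}^{2}(w-u^i).
\end{equation*}
By Lemma \ref{lem:classification}, the first of these is $B_k$ for $k\leq3$, and
\begin{equation*}
B_4=\frac{(1+u^2)(w-1)(w-u)^2(w-u^2)}{(u)_4}.
\end{equation*}
Since $A_D(q)=A_D$ in this range, this makes Theorem \ref{thm:product} explicit modulo $y^5$ for every surface and every rank. For the punctual Hilbert schemes, expanding \eqref{eqn:small-product} with $r=1$ gives $P_1=1$ and
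\begin{align*}
P_2&=1+\LL-u,\\
P_3&=1+\LL+\LL^2-u-u^2,\\
P_4&=(1+\LL+2\LL^2+\LL^3)-(1+\LL+\LL^2)u+(\LL^3+\LL^2-1)u^2\\
&\qquad-(\LL^2+\LL)u^3-\LL u^4+u^5 .
\end{align*}
The case $k=2$ recovers the series of \cite{Boccalini16}. At $u=1$ and $\LL=q$ we obtain $q$, $q^2+q-1$ and $2q^3+q^2-2q$, which are the numbers of conjugacy classes of $U_2(\F_q)$, $U_3(\F_q)$ and $U_4(\F_q)$, in agreement with Corollary \ref{cor:higman}.
\end{example}

\section{Failure of purity}\label{sec:purity}

In this section $\Bbbk=\C$ and cohomology has rational coefficients. We find odd cohomology in a fixed locus consisting of pairs of homogeneous ideals, and then use localisation to transfer it to the nested Hilbert scheme.

\subsection{A fixed locus with odd cohomology}

Let $R=\bigoplus_dR_d$ be the polynomial ring in two variables. The following lemma is classical (cf.~\cite{Iarrobino77}), and we include the short proof.

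\begin{lemma}\label{lem:gcd}
Let $W\subset R_d$ have dimension $m\geq1$ and suppose that $\dim R_1W\leq m+1$. Then $W=gR_{m-1}$ for a form $g$ of degree $d-m+1$.
\end{lemma}

\begin{proof}
Identify $R_d$ with the polynomials of degree at most $d$ in $t$, and set $W_i=\{f\mid f,tf,\ldots,t^if\in W\}$. Since $\dim(W+tW)\leq m+1$, the subspace $W_1$ has codimension at most one in $W$. Hence $W_{i+1}=\{f\in W_i\mid t^if\in W_1\}$ has codimension at most one in $W_i$, and there is a nonzero $g\in W_{m-1}$. Then $g,tg,\ldots,t^{m-1}g$ is a basis of $W$.
\end{proof}

For $a,b\geq0$, consider the Hilbert function whose nonzero values, starting in degree zero, are
\begin{equation*}
H^{a,b}=(1,2,\underbrace{3,\ldots,3}_{a+2},2,2,\underbrace{1,\ldots,1}_{b+2}).
\end{equation*}
The sum of these values is $15+3a+b$.

\begin{lemma}\label{lem:graded}
Given nonzero linear forms $\ell_1,\ell_2,\ell_3$, the ideal generated by
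\begin{equation*}
\ell_1\ell_2\ell_3,\qquad\ell_1\ell_2R_{a+2},\qquad\ell_1R_{a+5},\qquad R_{a+b+8}
\end{equation*}
has quotient with Hilbert function $H^{a,b}$. This is a bijection from $(\PP^1)^3$ to the set of homogeneous ideals with this Hilbert function.
\end{lemma}

\begin{proof}
The first statement is immediate. Conversely, let $J$ have this Hilbert function. Then $J_3$ is spanned by a cubic $g_3$, and counting dimensions gives $J_d=g_3R_{d-3}$ for $3\leq d\leq a+3$. Lemma \ref{lem:gcd} applies to $J_{a+4}$ and $J_{a+6}$. It gives forms $g_2$ and $g_1$ of degrees two and one, and by counting dimensions again $J_d=g_2R_{d-2}$ for $d=a+4,a+5$, and $J_d=g_1R_{d-1}$ for $a+6\leq d\leq a+b+7$. The forms $g_i$ are unique up to scalars, since they are the greatest common divisors of these graded pieces. As $J$ is an ideal we have $g_1\mid g_2\mid g_3$, and such a chain is the same as an ordered triple of linear forms up to scalars.
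\end{proof}

\begin{lemma}\label{lem:odd}
For $a,b,c\geq 0$, let $Y$ be the space of pairs of homogeneous ideals $J_0\supset J_1$ with Hilbert functions $H^{a,b}$ and $H^{a+b+4,c}$. Then $H^3(Y)\neq0$.
\end{lemma}

\begin{proof}
The ideal $J_0$ contains $R_d$ for $d\geq a+b+8$, and in lower degrees $J_1$ consists of the multiples of its cubic. Therefore $J_1\subset J_0$ if and only if the two cubics are proportional. Lemma \ref{lem:graded} then gives a continuous bijection, and hence a homeomorphism, from the compact space
\begin{equation*}
\{(\ell,\ell')\in(\PP^1)^3\times(\PP^1)^3\mid\ell'\text{ is a permutation of }\ell\}
\end{equation*}
to $Y$. The symmetric group $\mathfrak{S}_3$ acts on $\ell'$, preserving the fibres of the finite map $\pi(\ell,\ell')=\ell$. Consider the summand of $\pi_*\Q_Y$ on which it acts by the sign character. If two entries of $\ell$ coincide, then every point of the fibre is fixed by a transposition, and the stalk of this summand is zero. Over the open subset $j:U\hookrightarrow(\PP^1)^3$ of distinct triples, $\pi$ is a trivial $\mathfrak{S}_3$-covering. Therefore the summand is $j_!\Q_U$, and $H_c^*(U)$ is a summand of $H^*(Y)$. Since $U\cong\mathsf{PGL}_2(\C)$, Poincar\'e duality gives $H_c^3(U)\cong\Q$.
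\end{proof}

\subsection{Localisation}

We use the localisation inequality for a circle action (cf.~\cite[Sec.~III.10]{Bredon72}). For a projective variety $X$ with an action of $\C^*$, it states that
\begin{equation}\label{eqn:localisation}
\dim H^{odd}(X^{\C^*})\leq\dim H^{odd}(X).
\end{equation}
An \emph{affine paving} means a filtration by closed subvarieties whose successive differences are disjoint unions of affine spaces.

\begin{theorem}\label{thm:impure}
Suppose that $(n,k)=(15,12)$, or that $n\geq15$ and $k\geq16$. Let $X$ be either $S^{[n,n+k]}$ for a smooth projective toric surface $S$, or the punctual nested Hilbert scheme with these lengths. Then $H^{odd}(X)\neq0$, the mixed Hodge structure on $H^*(X)$ is not pure, and $X$ has no affine paving.
\end{theorem}

\begin{proof}
We can write $n=15+3a+b$ and $k=12+2b+c$ with $a,c\geq0$ and $0\leq b\leq2$. The ideals in Lemma \ref{lem:odd} then have colengths $n$ and $n+k$. Choose a toric chart $\mathbb{A}^2\subset S$, and let $\C^*$ be the subgroup of the torus that acts on it by scalars. The origin is an isolated fixed point, so the pairs of subschemes supported there form an open and closed subset of $X^{\C^*}$. The two Hilbert functions are locally constant on this subset, since they are the characters of the fibres of the tautological bundles. Therefore $Y$ is open and closed in $X^{\C^*}$, and $H^{odd}(X)\neq0$ by Lemma \ref{lem:odd} and \eqref{eqn:localisation}. A projective variety with an affine paving has no odd cohomology, so $X$ has no such paving.

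A general one-parameter subgroup of the torus has only finitely many fixed points on $X$, given by monomial ideals. Their complement can be stratified by varieties of the form $\C^*\times X'$. The Hodge--Deligne polynomial $E(X;s,t)$ is therefore constant modulo $st-1$. If each $H^i(X)$ were pure of weight $i$, then we would have
\begin{equation*}
E(X;s,s^{-1})=\sum_{i,j}(-1)^{i+j}h^{i,j}(X)\,s^{i-j}.
\end{equation*}
All contributions to the odd powers of $s$ have the same sign, so they would all vanish. This contradicts $H^{odd}(X)\neq0$.
\end{proof}

\end{document}
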